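\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{result}{}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\varrho}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Div}[2]{D_F(#1\|#2)}
\newcommand{\CC}{\mathcal{C}}

\title{Linear-Size Persistent Homology for Bregman Divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \v{C}ech filtration of $n$ points in a Euclidean space of fixed dimension can be replaced by a filtration of size $O(n)$ with almost the same persistence diagram. When Edelsbrunner and Wagner extended topological data analysis to Bregman divergences, they asked whether such sparse filtrations exist in their setting, and whether the diagrams are stable.

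We prove that every decomposable Bregman divergence admits $(1+\eps)$-approximations of linear size, which can be constructed in near-linear time. The constant depends only on $\eps$, the dimension, and the homological degree. It does not depend on the convex function, on the spread of the points, or on their distance from the boundary of the domain. Linear size also holds under a doubling condition that covers both orientations of the Kullback--Leibler divergence, and it holds in any ambient dimension for Kullback--Leibler data of bounded intrinsic dimension. Some hypothesis is needed: for the divergence between Gaussians with $d$ parameters, every approximation factor requires $\Omega(n^{\lceil d/2\rceil})$ simplices, the size of the exact Delaunay filtration. Finally, we prove a stability bound for all Bregman divergences, and we show that Kullback--Leibler diagrams are Lipschitz in the Hellinger distance, with an asymptotically optimal constant that is independent of the dimension.
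\end{abstract}

\section{Introduction}
\label{sec:intro}

Histograms, word frequencies, and spectra are usually compared with the Kullback--Leibler or the Itakura--Saito divergence. Both are Bregman divergences, and neither is a metric. Edelsbrunner and Wagner \cite{EW17} showed that persistent homology nevertheless makes sense for such data, because the \v{C}ech and Delaunay complexes of Bregman balls have the homotopy type of the union of the balls. These complexes are large. For $n$ points in $\R^d$, the $k$-dimensional homology of the \v{C}ech complex involves on the order of $n^{k+2}$ simplices, and the Delaunay triangulation can have on the order of $n^{\lceil d/2\rceil}$. Their paper ends with two mathematical questions: are the diagrams stable, and can they be approximated with sparse filtrations? This paper answers both.

\paragraph{Sparse filtrations.}
In a metric space, the second question is handled with the first. Once the radius is much larger than the distance between two points, the triangle inequality makes them interchangeable from then on, so one of them can be discarded. A packing argument shows that the surviving points have few neighbors.

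\paragraph{The obstacle.}
This reasoning breaks down for Bregman divergences, already on the line. Consider a smooth and strictly convex function that is very close to $|t|$. Up to a small error, the balls of two points with the same sign meet at radius $0$, while those of $-a<0<b$ meet at radius $2ab/(a+b)$. Hence no relaxed triangle inequality holds with a uniform constant. Moreover, the points $1$ and $100$ are interchangeable at radius $10^{-3}$, but at radius $10$ the point $-100$ tells them apart. A point that is redundant at one scale can be needed at a larger scale.

\paragraph{Related work.}
Sheehy \cite{She13} constructed linear-size approximations of Vietoris--Rips filtrations in doubling metrics. Versions for the \v{C}ech filtration followed in \cite{KS13,BS15,CJS15}. Edelsbrunner, Kahle and Kanazawa \cite{EKK24} give a direct proof that only linearly many holes persist over a fixed interval in Euclidean space, although the Betti numbers can be much larger \cite{EP24}. McCabe \cite{McC26} shows that linear size is impossible for general metrics. Blaser and Brun \cite{BB18} sparsify the nerves of arbitrary dissimilarities, but we know of no size bound for their construction in the Bregman setting.

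On the Bregman side, Edelsbrunner, Virk and Wagner \cite{EVW19} study the Fisher and Jensen--Shannon metrics as substitutes for the relative entropy. This gives access to the metric tools but distorts the radii by constant factors. Algorithms and software for the divergence itself are presented in \cite{EOW24}. Approximation algorithms for Bregman divergences commonly depend on a parameter that measures how far the divergence is from a metric \cite{AMV12}, and for near neighbor search in high dimensions such a dependence is unavoidable \cite{AV15}. This parameter is unbounded for the Kullback--Leibler divergence. To our knowledge, no linear-size $(1+\eps)$-approximation was known even for this divergence.

\paragraph{Results.}
A divergence is \emph{decomposable} if it is generated by a sum of univariate convex functions. The class includes the Kullback--Leibler and Itakura--Saito divergences and most others in practical use \cite{PW25}. We approximate persistent homology up to degree $k$.
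\begin{enumerate}
\item\label{r1} For every decomposable divergence on $\R^d$, the \v{C}ech filtration of $n$ points has a $(1+\eps)$-approximation with $n\,(d/\eps)^{O(d(k+1))}$ simplices. For fixed $d,k,\eps$, it can be constructed in time $O(n\log^{d+1}n)$.
\item\label{r2} Linear size holds for all divergences that satisfy a doubling condition. This includes the reversed Kullback--Leibler divergence on the simplex, for which \cite{EW17} shows that the Vietoris--Rips filtration gives no approximation.
\item\label{r3} For the Kullback--Leibler divergence, the ambient dimension can be replaced by the doubling dimension of the data in the Hellinger metric.
\item\label{r4} For the divergence between Gaussians with $d$ parameters, no approximation factor allows fewer than $\Omega(n^{\lceil d/2\rceil})$ simplices in the worst case.
\item\label{r5} Every Bregman divergence satisfies a stability bound that specializes to the classical one in the Euclidean case. Moving Kullback--Leibler data by Hellinger distance $\delta$ moves the degree-$k$ diagram, drawn in square roots of radii, by at most $\delta\sqrt{2+\ln(k+2)}$. This is asymptotically optimal in $k$.
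\end{enumerate}
Result~\ref{r1} is the central one. Its bound is uniform over all choices of the convex functions, and it has the form familiar from the Euclidean case. Result~\ref{r4} shows that it does not extend to all Bregman divergences.

\paragraph{Techniques.}
We never discard a data point. We cover the data by linearly many patches, each in use over a range of scales. On the convex hull of a patch, the convex function is close to the maximum of a bounded number of affine functions. By the minimax theorem, a bounded number of ball centers then serves all subsets of the patch, \emph{at the current scale and at all larger ones}. These centers are the vertices of the sparse complex. Exchanging points and centers goes back to Dowker \cite{Dow52}. Freezing a set before removing it, and taking the nerve in space and time, are ideas of Cavanna, Jahanseir and Sheehy \cite{CJS15}. Covering all simplices with linearly many groups of clusters is in the spirit of Kerber and Sharathkumar \cite{KS13}.

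\paragraph{Outline.}
Section~\ref{sec:radii} collects facts about Bregman radii. Section~\ref{sec:patch} builds a sparse filtration from a hierarchy of clusters. Section~\ref{sec:sparse} constructs the hierarchies and proves the lower bound. Section~\ref{sec:stab} treats stability and high dimensions, Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:disc} lists open questions.

\section{Bregman Radii}
\label{sec:radii}

Let $\Omega\subseteq\R^d$ be open and convex, and let $F\colon\Omega\to\R$ be strictly convex and differentiable. Its \emph{Bregman divergence} is
\[
 \Div{x}{y}=F(x)-F(y)-\langle\nabla F(y),x-y\rangle .
\]
For finite $X\subseteq\Omega$, the \emph{\v{C}ech complex} for radius $r$ consists of the nonempty sets $P\subseteq X$ for which some $y\in\Omega$ satisfies $\Div{p}{y}\le r$ for all $p\in P$. It is the nerve of the \emph{primal balls} $\{y\mid\Div{x}{y}\le r\}$ with $x\in X$. If $F$ is of Legendre type, which means in addition that its gradient diverges at the boundary of $\Omega$, then the \v{C}ech complexes and the unions of these balls have the same persistence diagrams \cite{EW17}.

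\paragraph{Approximations.}
Homology has coefficients in a field. A filtration $(L_t)_{t\ge0}$ is a \emph{$c$-approximation} of $(K_t)_{t\ge0}$ \emph{up to degree $k$} if for each $i\le k$ there are maps $H_i(K_t)\to H_i(L_{ct})$ and $H_i(L_t)\to H_i(K_{ct})$ that commute with each other and with the maps induced by inclusion. By algebraic stability \cite{CCGGO09}, the diagrams then have bottleneck distance at most $\ln c$ in logarithmic scale. The \emph{size} of a filtration is its total number of simplices.

\paragraph{Slacks.}
A \emph{slack} is a nonnegative function on $\Omega$ that differs from $F$ by an affine function. Each $\Div{\cdot}{y}$ is a slack, and so is every convex combination of slacks. For a finitely supported probability distribution $\lambda$ with mean $z_\lambda$, let $J(\lambda)=\sum_p\lambda_pF(p)-F(z_\lambda)$ be its Jensen gap. Affine functions have no gap, so every slack satisfies
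\begin{equation}\label{eq:gap}
 \sum\nolimits_p\lambda_p\,s(p)=J(\lambda)+s(z_\lambda).
\end{equation}
The \emph{radius} $\rad(A)$ of a set $A\subseteq\Omega$ is the supremum of $J(\lambda)$ over all $\lambda$ supported in $A$. The next lemma is well known; compare \cite{BMDG05,EW17}.

\begin{result}[Radius Lemma]
Let $A\subseteq\Omega$ be compact and nonempty. Every slack satisfies $\max_As\ge\rad(A)$, and equality holds for $s=\Div{\cdot}{z}$ with some $z\in\conv A$.
\end{result}
\begin{proof}
The inequality follows from \eqref{eq:gap}. The graph of $F$ over $A$ has a compact convex hull, so some $\lambda$ attains $\rad(A)$. Let $z$ be its mean. If we move $\lambda$ toward the point mass at $p\in A$, then $J$ changes at the rate $\Div{p}{z}-J(\lambda)$. This rate cannot be positive.
\end{proof}

Thus $P$ belongs to the \v{C}ech complex for radius $r$ iff $\rad(P)\le r$. Since slacks are convex, $\rad(\conv A)=\rad(A)$. We call two points \emph{$r$-close} if the pair has radius at most $r$. By their definition, radii do not change when $F$ is restricted to an affine subspace containing the set. So our upper bounds apply to such restrictions, for instance to the probability simplex.

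We call $F$ \emph{decomposable} if $\Omega$ is a product of intervals and $F(x)=\sum_{i=1}^df_i(x_i)$. Jensen gaps then add over the axes. Writing $A_i$ for the projection of $A$ to axis $i$ and $\rad_i$ for the radius with respect to $f_i$, we get
\begin{equation}\label{eq:axes}
 \max\nolimits_i\rad_i(A_i)\le\rad(A)\le\sum\nolimits_i\rad_i(A_i).
\end{equation}

\paragraph{Two tools.}
The first tool is the only property of univariate convex functions that we need.

\begin{result}[Cutting Lemma]
Let $d=1$ and $r,\delta>0$. A compact interval of radius at most $r$ is the union of at most $2\lceil r/\delta\rceil$ compact intervals of radius at most $\delta$.
\end{result}
\begin{proof}
By the Radius Lemma, the interval contains a point $z$ such that $s=\Div{\cdot}{z}$ is at most $r$ on it. This slack is monotone on each side of $z$. Cut at $z$ and wherever $s$ is a multiple of $\delta$. On each piece $s$ varies by at most $\delta$, so \eqref{eq:gap} bounds all Jensen gaps on the piece by $\delta$.
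\end{proof}

The second tool turns a cover by small sets into a finite supply of centers. It places no upper bound on the radius of $P$.

\begin{result}[Mixing Lemma]
Let $s_1,\dots,s_M$ be slacks and $\delta,\eta>0$.
\begin{enumerate}
\item[(i)] If $P$ is finite and $\min_js_j\le\delta$ on $\conv P$, then some convex combination $s$ of the $s_j$ satisfies $\max_Ps\le\rad(P)+\delta$.
\item[(ii)] Let $q=\lceil(d+2)(1+1/\eta)\rceil$. There is a family of at most $(M(q+1))^{d+2}$ slacks that contains, for every convex combination $s$ of the $s_j$, a member $s'\le(1+\eta)s$.
\end{enumerate}
\end{result}
\begin{proof}
(i) By \eqref{eq:gap}, every distribution $\lambda$ on $P$ has an index $j$ with $\sum_p\lambda_ps_j(p)\le\rad(P)+\delta$. Apply the minimax theorem to the matrix with entries $s_j(p)$.

(ii) Take all weighted averages of $d+2$ of the $s_j$ with integer weights between $0$ and $q$. The slacks lie in an affine space of dimension $d+1$. By Carath\'eodory's theorem, we can write $s=\sum_j\mu_js_j$ with at most $d+2$ nonzero weights. The integers $\lfloor q\mu_j\rfloor$ have sum at least $q-d-2\ge q/(1+\eta)$. Since slacks are nonnegative, the average with these integer weights is at most $(1+\eta)s$.
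\end{proof}

\section{Sparse Complexes from Hierarchies}
\label{sec:patch}

This section uses no geometry. Let $X$ be a set of $n\ge2$ points, and let $\rad$ be a monotone function on its nonempty subsets that vanishes on single points. Fix $k\ge0$ and $0<\eps\le\frac12$, and put $c=1+\eps$. A nonempty set is \emph{small} if it has at most $k+2$ points. Let $C_t$ be the complex of small sets with $\rad(P)\le t$. For Bregman radii, this is the $(k+1)$-skeleton of the \v{C}ech complex, which determines the homology up to degree $k$.

\paragraph{Gauges and hierarchies.}
A \emph{gauge} on $U\subseteq X$ is a function $g\colon U\to[0,\infty]$ with $\rad(P)\le\max_Pg$ for all small $P\subseteq U$. For example, every function that is bounded below by a slack is a gauge. A family of gauges \emph{resolves $U$ at scale $r$} if for each small $P\subseteq U$ it has a member with
\begin{equation}\label{eq:resolve}
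 \max\nolimits_Pg\le c\,\max\{\rad(P),\,r/4\}.
\end{equation}

\begin{result}[Definition of Hierarchy]
A \emph{hierarchy} of \emph{valence} $V$ and \emph{width} $W$ consists, for each \emph{level} $j\in\mathbb Z$, of a partition $\CC_j$ of $X$ into \emph{clusters} and a symmetric and reflexive \emph{adjacency} relation on $\CC_j$, such that the following hold.
\begin{enumerate}
\item[I.] $\CC_j$ refines $\CC_{j+1}$, and adjacent clusters of $\CC_j$ lie in adjacent clusters of $\CC_{j+1}$. At all sufficiently low levels, the clusters are single points, each adjacent only to itself. At all sufficiently high levels, $\CC_j=\{X\}$.
\item[II.] Two $2^j$-close points lie in adjacent clusters of $\CC_j$.
\item[III.] Each cluster of $\CC_j$ is adjacent to at most $V$ clusters, itself included.
\item[IV.] For each $A\in\CC_j$, the union $U_j(A)$ of the clusters adjacent to $A$ is resolved at scale $2^j$ by a family of at most $W$ gauges.
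\end{enumerate}
\end{result}

\begin{result}[Patch Theorem]
If $X$ has a hierarchy of valence $V$ and width $W$, then $(C_t)$ has a $c$-approximation up to degree $k$ of size at most $2n\,(2V^2W)^{k+2}$.
\end{result}

The proof takes the rest of this section.

\paragraph{Patches.}
A \emph{patch} consists of a cluster $A$, a set $U$, and a maximal run $[a,b]$ of consecutive levels $j$ at which $A\in\CC_j$ and $U_j(A)=U$. We allow $a=-\infty$, in which case $U$ is a single point, and $b=\infty$, which happens only for the one patch with $A=X$.

We claim that there are at most $4Vn$ patches. The clusters of all levels form a laminar family, so there are at most $2n-1$ distinct ones. Call two distinct clusters a \emph{link} if they are adjacent at some level. By I, they remain adjacent as long as both exist. Each link is therefore present at the last level of one of its two clusters, and by III there are at most $(2n-1)(V-1)$ links. Now consider a patch that is not the first patch of its cluster $A$. By I, the set $U_a(A)$ strictly contains $U_{a-1}(A)$, so some link containing $A$ appears for the first time at level $a$. Each link starts at most two patches in this way. The number of patches is thus at most $(2n-1)(2V-1)\le4Vn$.

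\paragraph{The construction.}
Give each patch with finite $a$ a family of at most $W$ gauges that resolves $U$ at scale $2^a$. Give each patch with $a=-\infty$ the zero gauge. A \emph{vertex} $v$ is a patch together with one of its gauges, $g_v$. Write $U_v$ and $[a_v,b_v]$ for the set and the run of its patch, and put
\[
 \alpha_v=2^{a_v-1},\qquad\beta_v=2^{b_v},\qquad\gamma_v=c\,\beta_v ,
\]
where $2^{-\infty}=0$. The vertex is \emph{alive} at time $t$ if $\alpha_v\le t\le\gamma_v$. While alive, it carries the set
\[
 B_v(t)=\{x\in U_v\mid g_v(x)\le\min\{t,\beta_v\}\},
\]
which grows until time $\beta_v$ and is frozen afterwards. The \emph{sparse complex} $L_r$ consists of the nonempty sets $\sigma$ of at most $k+2$ vertices for which there is a time $t\le r$ such that all $v\in\sigma$ are alive at $t$ and $\bigcap_{v\in\sigma}B_v(t)\ne\emptyset$. These complexes form a filtration.

\paragraph{Correctness.}
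Let $K_t$ be the complex of all small subsets of the sets $B_v(t)$, where $v$ is alive at time $t$. We first show that
\begin{equation}\label{eq:sandwich}
 C_{t/c}\subseteq K_t\subseteq C_t,\qquad\text{and}\qquad K_t\subseteq K_{t'}\ \text{ for }t\le t'.
\end{equation}
The inclusion $K_t\subseteq C_t$ is the definition of a gauge. At $t=0$, both complexes consist of the points of $X$. Now let $t>0$ and $P\in C_{t/c}$, and choose $j$ with $2^{j-1}<t\le2^j$. If $A\in\CC_j$ contains a point of $P$, then $P\subseteq U_j(A)$ by II. The patch of $A$ at level $j$ has $a\le j\le b$, so its vertices are alive and not yet frozen at time $t$. By \eqref{eq:resolve}, one of its gauges is at most $c\max\{t/c,2^{j-2}\}\le t$ on $P$. Hence $P\in K_t$.

For the last inclusion, let $P\subseteq B_v(t)$ be small. If $t'\le\gamma_v$, then $P\subseteq B_v(t')$. Otherwise $\rad(P)\le\beta_v\le t'/c$, and $P\in K_{t'}$ by the first inclusion. This proves \eqref{eq:sandwich}, so $(K_t)$ is a $c$-approximation of $(C_t)$.

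It remains to compare $K_r$ and $L_r$. We use the Functorial Nerve Theorem \cite{BKRR23}: if a finite polyhedral complex is covered by finitely many subcomplexes whose nonempty intersections are contractible, then it has the homology of the nerve, and the isomorphism commutes with inclusions of one such cover into another. For $B\subseteq X$, let $|B|$ be the face spanned by $B$ in the simplex with vertex set $X$. Put
\[
 T_v(r)=\bigcup_{\alpha_v\le t\le\min\{\gamma_v,r\}}|B_v(t)|\times\{t\},
 \qquad T(r)=\bigcup\nolimits_vT_v(r).
\]
Each $T_v(r)$ is a finite union of products of a face with a closed interval. After subdividing the time axis at finitely many values, the $T_v(r)$ are subcomplexes of $T(r)$. An intersection of some of them lies over a closed interval of times, and its slices are faces that grow with time. If it is nonempty, it deformation retracts to its last slice and is contractible. The nerve of this cover has $L_r$ as its $(k+1)$-skeleton. Hence $H_i(L_r)\cong H_i(T(r))$ for $i\le k$, naturally in $r$.

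The subcomplex $T'(r)=\bigcup_{t\le r}K_t\times\{t\}$ contains all cells of $T(r)$ of dimension at most $k+1$. Its inclusion is therefore an isomorphism in degrees $i\le k$. Since the $K_t$ are nested, the projection $T'(r)\to K_r$ is a homotopy equivalence. Both maps are natural in $r$. So $(L_r)$ and $(K_r)$ have isomorphic persistent homology up to degree $k$.

\paragraph{Size.}
Charge each simplex $\sigma$ of the filtration to a vertex $v\in\sigma$ with the smallest $b=b_v$. If $b=\infty$, then all vertices of $\sigma$ belong to one patch. Otherwise, each $w\in\sigma$ has $b_w\ge b$ and $\alpha_w\le\gamma_v<2^{b+1}$, so its run contains $b$ or $b+1$. Furthermore, $U_w$ meets $U_v$. At each of the two levels, $U_v$ meets at most $V$ clusters, and each cluster meets the sets of at most $V$ patches of that level. This leaves at most $2V^2W$ possibilities for $w$, including $v$ itself. There are at most $4VWn$ vertices, and each is charged at most $(2V^2W)^{k+1}$ times. The Patch Theorem follows. \qed

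\section{Linear Size and Its Limits}
\label{sec:sparse}

We return to Bregman divergences and begin with the doubling condition. Let $\Gamma_r(x)$ be the set of points in $\Omega$ that can be reached from $x$ in at most three steps, each joining two $r$-close points.

\begin{result}[Definition of Doubling]
Let $N\ge2$. The function $F$ is \emph{$N$-doubling} if, for all $x\in\Omega$ and $r>0$, the convex hull of every compact subset of $\Gamma_r(x)$ can be covered by $N$ sets of radius at most $r/2$.
\end{result}

The condition passes to restrictions to affine subspaces. Every decomposable function is $(24d)^d$-doubling. Indeed, by \eqref{eq:axes} a compact subset of $\Gamma_r(x)$ lies in a box each of whose sides is covered by six intervals of radius at most $r$, and the Cutting Lemma applies with $\delta=r/(2d)$. Appendix~\ref{app:lse} shows that $\ln\sum_ie^{u_i}$ is doubling as well. This function generates the reversed Kullback--Leibler divergence, and its restrictions cover all exponential families on a finite sample space, in natural parameters.

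\begin{result}[Sparsity Theorem]
Let $X\subseteq\Omega\subseteq\R^d$ have $n$ points, let $k\ge0$, and let $0<\eps\le\frac12$. The \v{C}ech filtration of $X$ has a $(1+\eps)$-approximation up to degree $k$ of size at most
\begin{enumerate}
\item[(i)] $n\,(d/\eps)^{O(d(k+1))}$ if $F$ is decomposable;
\item[(ii)] $n\,(d/\eps)^{O(d(k+1)\log N)}$ if $F$ is $N$-doubling.
\end{enumerate}
The constants in the exponents are absolute.
\end{result}

In particular, only linearly many points of the diagrams up to degree $k$ have a ratio of death to birth above $(1+\eps)^2$. By the Patch Theorem, it suffices to construct hierarchies. Throughout, $\eta=\eps/4$, so that $(1+\eta)^3\le c$, and $r=2^j$ is the scale of level $j$.

\begin{proof}[Proof of (i)]
\emph{Blocks.} On axis $i$, start with one block for each distinct $i$-th coordinate of $X$. Repeatedly merge the two consecutive blocks whose union has the smallest radius $\rad_i$. These smallest radii do not decrease along the way. The blocks of level $j$ are those present after all merges of radius at most $r/d$. Each of them has radius at most $r/d$, and the union of two consecutive ones has a larger radius.

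\emph{Clusters.} Two points belong to the same cluster of level $j$ if their coordinates lie in the same block on every axis. The \emph{range} of a set on an axis is the smallest interval containing its projection. Two clusters are adjacent if on every axis their ranges meet or the gap between them is an interval of radius at most $r$. Gaps shrink when clusters grow, which gives I. Property II follows from \eqref{eq:axes}.

\emph{Valence.} By the Cutting Lemma, a closed gap of radius at most $r$ is covered by $2d$ intervals of radius at most $r/d$. Each of these contains values from at most three blocks, since otherwise it would contain two consecutive blocks. So on every axis the blocks of adjacent clusters are fewer than $6d$ positions apart. This gives III with $V=(12d)^d$.

\emph{Width.} Let $U=U_j(A)$. On each axis, the range of $U$ is covered by five intervals of radius at most $r$: the range of $A$, two gaps, and the ranges of two adjacent clusters. Cut them into $O(d/\eps)$ pieces of radius at most $\eta r/(4d)$. For each piece, the Radius Lemma gives a slack of $f_i$ that is at most $\eta r/(4d)$ on it. Form all sums with one such slack from each axis. They are slacks of $F$, and their minimum is at most $\eta r/4$ on the bounding box of $U$.

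Let $P\subseteq U$. By part (i) of the Mixing Lemma, a convex combination of these sums is at most
\[
 \rad(P)+\eta r/4\le(1+\eta)\max\{\rad(P),r/4\}
\]
on $P$. This combination is again a sum over the axes, and each summand is a convex combination of the slacks on its axis. We apply part (ii) in dimension one to each axis separately. This yields a family of $(d/\eps)^{O(d)}$ slacks $s(x)=\sum_is_i(x_i)$, independent of $P$, that satisfies \eqref{eq:resolve} with $(1+\eta)^2$ in place of $c$.

These slacks already give IV. For the algorithm, we prefer gauges whose sublevel sets are unions of boxes. With $h=\lceil d/\eta\rceil$, replace $s$ by
\begin{equation}\label{eq:boxgauge}
 g(x)=\min_m\,\max_i\ \frac{(h+d)\,s_i(x_i)}{m_i},
\end{equation}
where $m$ ranges over the vectors of $d$ positive integers with sum $h+d$. Summing over $i$ shows $s\le g$. If $s(x)>0$, we can choose all $m_i\ge h\,s_i(x_i)/s(x)$, which shows $g\le(1+\eta)s$. If $s(x)=0$, then $g(x)=0$. So IV holds with $W=(d/\eps)^{O(d)}$.
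\end{proof}

\begin{proof}[Proof of (ii)]
\emph{Gauges.} Let $x\in X$ and $U=X\cap\Gamma_r(x)$. Cover $\conv U$ by $N$ sets of radius at most $r/2$. Intersecting them with $\conv U$ and taking closures, we may assume that they are compact. Each lies in $\Gamma_{r/2}(y)$ for any of its points $y$, so we can repeat. After $\ell=\lceil\log_2(4/\eta)\rceil$ rounds, $\conv U$ is covered by $N^\ell$ compact sets of radius at most $\eta r/4$. The Radius and Mixing Lemmas now give a family $\mathcal S_r(x)$ of at most $W=(d/\eps)^{O(d\log N)}$ slacks that satisfies \eqref{eq:resolve} for all nonempty $P\subseteq U$, small or not.

\emph{Clusters.} We construct partitions in which each cluster of level $j$ has radius at most $r$. At the levels at which no two points of $X$ are $r$-close, use single points. At the levels with $\rad(X)\le r$, use $\{X\}$. In between, we obtain $\CC_j$ from $\CC_{j-1}$ as follows. Choose a maximal set $Z\subseteq X$ in which no two points are $r$-close. Every $A'\in\CC_{j-1}$ has a point that is $r$-close or equal to some $z\in Z$, so all its points are within two steps of $z$. Hence some $s\in\mathcal S_r(z)$ is at most $c\,r/2\le r$ on $A'$. Label $A'$ with one such pair $(z,s)$, and unite the clusters with the same label. Each union has radius at most $r$ by the Radius Lemma.

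Call two clusters of level $j$ adjacent if they contain $r$-close points. Then I and II hold. Property IV holds because $U_j(A)\subseteq\Gamma_r(x)$ for every $x\in A$.

\emph{Valence.} Fix $x\in A$. If a cluster with label $(z,s)$ is adjacent to $A$, then $z$ can be reached from $x$ in four steps through points of $X$. Cover $X\cap\Gamma_r(x)$ by $N$ subsets of radius at most $r/2$, and fix a point $y$ in each. Then $z$ lies in one of the $N$ sets $X\cap\Gamma_r(y)$. Together, these are covered by $N^2$ sets of radius at most $r/2$, each of which contains at most one point of $Z$. So III holds with $V=N^2W$.
\end{proof}

\paragraph{Gaussians have no sparse filtrations.}
Consider normal distributions on $\R^m$ with independent coordinates, with precisions $a_i>0$ and means $\mu_i$. In the natural parameters $a_i$ and $v_i=a_i\mu_i$, the log-partition function is, up to a constant,
\[
 F(a,v)=\sum\nolimits_{i=1}^m\Big[\frac{v_i^2}{2a_i}-\frac12\ln a_i\Big].
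\]
It is of Legendre type. Its divergence is the Kullback--Leibler divergence of the second distribution relative to the first:
\begin{equation}\label{eq:gauss}
 \Div{(a,v)}{(a',v')}=\frac12\sum\nolimits_{i=1}^m\Big[\frac{a_i}{a_i'}-1-\ln\frac{a_i}{a_i'}+a_i(\mu_i-\mu_i')^2\Big].
\end{equation}
For $d=2m$, we use $F$ itself. For $d=2m-1$, we restrict it to the hyperplane $\sum_ia_i=1$.

\begin{result}[Lower Bound Theorem]
Let $d\ge3$ and $m=\lceil d/2\rceil$. For every $C\ge1$ and $\nu\ge2$, there are $n=m\nu$ points in this $d$-dimensional family such that every $C$-approximation of their \v{C}ech filtration up to degree $m-1$ has at least $(\nu-1)^m$ simplices.
\end{result}
\begin{proof}
Let $T$ be large, and put $\theta=(\nu T)^{-2}$. For $1\le j\le m$ and $1\le t\le\nu$, let $x_{j,t}$ have precision $1-(m-1)\theta\ge\frac12$ and mean $tT$ in coordinate $j$, and precision $\theta$ and mean $0$ in every other coordinate. All these points lie on the hyperplane, so we may compute their radii in the full domain. The points with the same $j$ form a \emph{class}.

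Two points of class $j$ differ only in $v_j$. With equal weights, their Jensen gap is $a_j(\mu_j-\mu_j')^2/8\ge T^2/16$. Now choose one point $x_{j,t_j}$ from each class, and let $y$ have unit precisions and means $t_1T,\dots,t_mT$. By \eqref{eq:gauss}, the divergence from each chosen point to $y$ is at most
\[
 \tfrac m2\ln\tfrac1\theta+\tfrac m2\,\theta(\nu T)^2\le r_0,\qquad\text{where } r_0=m\ln(\nu T)+m .
\]
For $r_0\le r<T^2/16$, the \v{C}ech complex is therefore the join of $m$ discrete sets of $\nu$ points. Its homology in degree $m-1$ has rank $(\nu-1)^m$. Choose $T$ so that $C^2r_0<T^2/16$. The map in homology from radius $r_0$ to radius $C^2r_0$ is then the identity, and it factors through the homology of any $C$-approximation at $Cr_0$. The approximation has at least $(\nu-1)^m$ simplices of dimension $m-1$.
\end{proof}

Bounding the size by a rank is a standard argument; see \cite{McC26}. The exponent is the largest possible, since for functions of Legendre type and points in general position, the Delaunay filtration is exact and has size $O(n^{\lceil d/2\rceil})$ \cite{BNN10,EW17}. Euclidean \v{C}ech complexes can have Betti numbers of the same order \cite{EP24}, but only with short-lived holes \cite{EKK24}.

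\section{Stability and High Dimensions}
\label{sec:stab}

We first give a bound for all divergences and then a Lipschitz bound for the Kullback--Leibler divergence. The latter removes the ambient dimension from the size of the sparse filtration.

\paragraph{General divergences.}
For $x,x'\in\Omega$ and $\eps>0$, let $x''=x+(x-x')/\eps$, and define
\[
 E_\eps(x,x')=\Div{x'}{x}+\eps\,\Div{x''}{x},
\]
with $E_\eps(x,x')=\infty$ if $x''\notin\Omega$.

\begin{result}[Perturbation Lemma]
For all $y\in\Omega$, we have $\Div{x'}{y}\le(1+\eps)\Div{x}{y}+E_\eps(x,x')$. If $x''\in\Omega$, then equality holds at $y=x''$.
\end{result}
\begin{proof}
Assume $x''\in\Omega$. Since $(1+\eps)x=x'+\eps x''$, equation \eqref{eq:gap} shows that
\[
 \Div{x'}{y}+\eps\Div{x''}{y}-(1+\eps)\Div{x}{y}
\]
does not depend on $y$. At $y=x$ it equals $E_\eps(x,x')$.
\end{proof}

Suppose that every point $x$ of either of two finite sets has a partner $x'$ in the other set with $E_\eps(x,x')\le\delta$. By the lemma, a center that works for $P$ at radius $r$ also works for the partners at radius $(1+\eps)r+\delta$. So the partner maps are simplicial, and their compositions are contiguous to the inclusions. The two \v{C}ech filtrations are thus interleaved by $r\mapsto(1+\eps)r+\delta$, in all degrees and dimensions. For $F=\frac12\|x\|^2$, we have $E_\eps=\frac12(1+1/\eps)\|x-x'\|^2$. Optimizing $\eps$ shows that $\sqrt{2r}$ moves by at most $\|x-x'\|$, which is the classical bound \cite{CEH07}.

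\paragraph{The Kullback--Leibler divergence.}
For the rest of this section, $F(x)=\sum_i[x_i\ln x_i-x_i]$. Here $E_\eps$ is finite only if no coordinate grows by a factor of $1+\eps$ or more, which is too restrictive for sparse data. We use instead the \emph{Hellinger distance} $H(x,y)=\|\sqrt x-\sqrt y\|$, with square roots taken coordinatewise. Jensen gaps and radii extend continuously to the closed orthant, so we allow zero coordinates.

\begin{result}[Lipschitz Lemma]
Let $P=\{p_1,\dots,p_m\}$ and $Q=\{q_1,\dots,q_m\}$, with repetitions allowed, and suppose $H(p_a,q_a)\le\delta$ for all $a$. Then $\big|\sqrt{\rad(P)}-\sqrt{\rad(Q)}\big|\le\delta\sqrt{2+\ln m}$.
\end{result}
\begin{proof}
We use the following inequality for $t>0$, which is of a kind familiar from comparisons of the Kullback--Leibler and Hellinger distances \cite{YB99}:
\begin{equation}\label{eq:scalar}
 t\ln^2t\le\big(2+\max\{0,\ln t\}\big)\,(t\ln t-t+1).
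\end{equation}
To verify it, put $t=e^y$. For $y\le0$, the right side minus the left side is $2-e^y(y^2-2y+2)$, which has derivative $-y^2e^y\le0$. For $y\ge0$, it is $(y-2)e^y+y+2$, which has derivative $(y-1)e^y+1\ge0$. Both expressions vanish at $y=0$.

By continuity, we may assume that all coordinates are positive. Fix weights $\lambda_a$, omitting those that are zero. For $0\le\tau\le1$, let $u_a=(1-\tau)\sqrt{p_a}+\tau\sqrt{q_a}$, let $x_a=u_a^2$, and let $z=\sum_a\lambda_ax_a$. The Jensen gap of the $x_a$ and its derivative with respect to $\tau$ are
\[
 J=\sum\nolimits_a\lambda_a\Div{x_a}{z},\qquad
 \dot J=2\sum\nolimits_{a,i}\lambda_a\,u_{ai}\,\dot u_{ai}\ln\frac{x_{ai}}{z_i}.
\]
Put $w_a=2+\ln(1/\lambda_a)$. Since $x_{ai}/z_i\le1/\lambda_a$, inequality \eqref{eq:scalar} gives $\sum_ix_{ai}\ln^2(x_{ai}/z_i)\le w_a\Div{x_a}{z}$. By the Cauchy--Schwarz inequality,
\[
 |\dot J|\le2\sqrt J\,\Big(\sum\nolimits_a\lambda_aw_a\|\dot u_a\|^2\Big)^{1/2}\le2\sqrt J\,\delta\sqrt{2+\ln m},
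\]
because the entropy of $\lambda$ is at most $\ln m$. So $\sqrt J$ changes by at most $\delta\sqrt{2+\ln m}$ between $\tau=0$ and $\tau=1$. Take the maximum over $\lambda$.
\end{proof}

From now on, let $\Lambda=\sqrt{2+\ln(k+2)}$.

\begin{result}[Stability Theorem]
Let $X$ and $Y$ be finite subsets of the closed orthant, in any dimension, at Hausdorff distance at most $\delta$ with respect to $H$. Index their Kullback--Leibler \v{C}ech filtrations by $\sqrt r$. Then the degree-$k$ diagrams have bottleneck distance at most $\Lambda\delta$. For $k\ge1$, the constant $\Lambda$ cannot be replaced by one smaller than $\sqrt{\ln(k+1)}$, even for probability vectors.
\end{result}
\begin{proof}
We follow the standard argument for metric spaces \cite{CSO14}. Choose maps $\varphi\colon X\to Y$ and $\psi\colon Y\to X$ that move points by at most $\delta$. By the Lipschitz Lemma, they are simplicial maps between the $(k+1)$-skeleta that shift $\sqrt r$ by $\Lambda\delta$. The prism over a simplex $(x_0,\dots,x_i)$ with $i\le k$ consists of the simplices $(x_0,\dots,x_l,\psi\varphi x_l,\dots,\psi\varphi x_i)$. Each has at most $k+2$ vertices, all within $2\delta$ of vertices of the original simplex. So after a shift by $2\Lambda\delta$, the map $\psi\varphi$ is chain homotopic to the inclusion in degrees up to $k$. The same holds for $\varphi\psi$. This is an interleaving, and \cite{CCGGO09} gives the bound.

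For the second claim, fix a $k$-sphere $S$ with center $o$ in the open $(k+1)$-dimensional probability simplex. There is $R>0$ such that no primal ball of radius $R$ centered on $S$ contains $o$. For small $t>0$, choose a finite $X\subseteq S$ whose primal balls of radius $t^2$ cover $S$. The sphere represents a class in the union of balls that lives from radius $t^2$ to radius $R$. So the diagram of $X$ has a point with birth at most $t$ and death at least $\sqrt R$.

Now add one coordinate for each $x\in X$, with unit vector $e_x$, and let $Y$ consist of the points $((1-t)x,\,te_x)$. Its Hausdorff distance from $X$ is at most $\delta$, where $\delta^2=2-2\sqrt{1-t}=t+O(t^2)$. For any $k+1$ points of $Y$ with equal weights, the new coordinates contribute $t\ln(k+1)$ to the Jensen gap. So no $k$-dimensional class of $Y$ is born before $\sqrt{t\ln(k+1)}$. As $t\to0$, the bottleneck distance is at least $(1-o(1))\,\delta\sqrt{\ln(k+1)}$.
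\end{proof}

\paragraph{Intrinsic dimension.}
We say that $X$ has \emph{Hellinger doubling dimension} at most $\kappa\ge1$ if every subset of $X$ can be covered by $2^\kappa$ sets of at most half its diameter with respect to $H$.

\begin{result}[Intrinsic Sparsity Theorem]
Let $X$ be a set of $n$ points in the closed orthant, in any dimension, with Hellinger doubling dimension at most $\kappa$. For $0<\eps\le\frac12$, its Kullback--Leibler \v{C}ech filtration has a $(1+\eps)$-approximation up to degree $k$ of size at most $n\,((k+2)/\eps)^{O(\kappa(k+1)^2)}$.
\end{result}
\begin{proof}
From $\ln t\ge1-1/t$ we get $\Div{x}{z}\ge H(x,z)^2$. Hence $r$-close points have Hellinger distance at most $2\sqrt r$.

We build a hierarchy from nested nets, as in \cite{She13}. Let $r=2^j$. Put $Z_j=X$ at all sufficiently low levels. Above them, let $Z_j$ be a maximal subset of $Z_{j-1}$ whose pairwise distances exceed $\sqrt r$. Give each point of $Z_{j-1}$ a parent in $Z_j$ within distance $\sqrt r$, namely itself if it belongs to $Z_j$. A cluster of level $j$ is the set of descendants of a point in $Z_j$. Summing a geometric series, we see that it lies within $4\sqrt r$ of this point. Call two clusters adjacent if they contain points at distance at most $2\sqrt r$. Then I and II hold. The net points of adjacent clusters are within $10\sqrt r$ of each other, so III holds with $V=2^{O(\kappa)}$.

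The set $U=U_j(A)$ has diameter $O(\sqrt r)$. Partition it into $M=(\Lambda/\eps)^{O(\kappa)}$ parts of diameter at most $\eps\sqrt r/(6\Lambda)$. For each union $G$ of at most $k+2$ parts, define a gauge that is infinite outside $G$, and whose value on $G$ is the largest radius of a small subset of $G$. Given a small $P\subseteq U$, let $G$ be the union of the parts that meet $P$. By the Lipschitz Lemma, every small $P'\subseteq G$ satisfies
\[
 \sqrt{\rad(P')}\le\sqrt{\rad(P)}+\tfrac{\eps}{6}\sqrt r\le\big(1+\tfrac\eps3\big)\max\big\{\sqrt{\rad(P)},\tfrac12\sqrt r\big\}.
\]
As $(1+\eps/3)^2\le1+\eps$, property IV holds with $W=M^{k+2}$. Apply the Patch Theorem.
\end{proof}

\section{Algorithms}
\label{sec:alg}

We now construct the filtration of Sparsity Theorem (i). We work on a real RAM that computes $\lceil\log_2t\rceil$ and powers of $2$, evaluates $f_i$ and $f_i'$, and solves the equations $f_i'(t)=a$ and $f_i(t)=at+b$ in constant time. The radius of an interval then takes constant time, since its center is the point at which $f_i'$ equals the slope of the chord. Each cut in the Cutting Lemma takes constant time as well.

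\begin{result}[Construction Theorem]
For fixed $d$, $k$, and $\eps$, the sparse filtration for a decomposable divergence can be constructed in time $O(n\log^{d+1}n)$.
\end{result}
\begin{proof}
\emph{Clusters.} A priority queue finds all merges of blocks, with their levels, in time $O(n\log n)$. We process the merges of all axes in the order of their levels, so levels without a merge cost nothing. We keep the current clusters in a search tree, with the names of their $d$ blocks as keys, and each block keeps a list of its clusters. When two blocks merge, we rename the one that contains fewer points, reinsert its clusters, and unite clusters with equal keys. Each point is renamed $O(\log n)$ times per axis. In time $O(n\log^2n)$, we obtain all clusters with their parents, levels, and bounding boxes.

\emph{Patches.} We run through the merges a second time. At the last level of each cluster, we look up the at most $(12d)^d$ nearby keys and test adjacency with the bounding boxes. This finds all links. The first level of a link is the first at which both clusters exist and all $d$ gaps have radius at most $2^j$, which takes constant time to compute. Sorting the first and last levels of the links at each cluster gives the patches, each with its list of adjacent clusters, in time $O(n\log n)$. The gauges of a patch come from the ranges of these clusters in constant time.

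\emph{Simplices.} The size argument in Section~\ref{sec:patch} describes a constant number of candidate simplices for each vertex. We find them with a constant number of searches in the lists of patches. For a candidate $\sigma$, we need the smallest $t$ between $\max_{v\in\sigma}\alpha_v$ and $\min_{v\in\sigma}\gamma_v$ at which $\bigcap_{v\in\sigma}B_v(t)$ is nonempty, if there is one. On this interval, the condition is monotone in $t$.

Each cluster is the intersection of $X$ with its bounding box. Since the $s_i$ are convex, each sublevel set of a gauge \eqref{eq:boxgauge} is a union of a constant number of boxes. Testing a given $t$ therefore takes a constant number of orthogonal range emptiness queries. A range tree answers each in time $O(\log^dn)$, after $O(n\log^dn)$ preprocessing \cite{BCKO08}.

The smallest feasible $t$ is either the left end of the interval or the value of a gauge at a point $x\in X$. In the second case, it is one of the numbers $(h+d)s_i(x_i)/m_i$. By convexity of the $s_i$, these numbers form a constant number of monotone sequences along the sorted lists of coordinates. Binary search in each sequence needs $O(\log n)$ tests. There are $O(n)$ candidates, so the total time is $O(n\log^{d+1}n)$.
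\end{proof}

\section{Discussion}
\label{sec:disc}

Linear-size approximations of persistent homology do not require a triangle inequality, even a relaxed one. For decomposable divergences, convexity alone gives them, with constants that are uniform over the whole class. The Gaussian family shows that a natural divergence can also be as hard to approximate as to represent exactly. Several questions remain.
\begin{itemize}
\item The doubling condition is sufficient for linear size but not necessary: in the plane, Delaunay filtrations have linear size for every function of Legendre type. Is there an exact characterization? Are the von Neumann entropy and its relatives doubling?
\item We have not optimized the constants, which are far too large for direct use, and we have not implemented the construction. What is the best dependence on $\eps$ and $d$? Can the exponent in the Intrinsic Sparsity Theorem be made linear in $k$?
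\item Our near-linear algorithm covers the decomposable case in fixed dimension. Is there one for all doubling functions, given suitable access to $F$?
\end{itemize}

\appendix
\section{The Reversed Kullback--Leibler Divergence}
\label{app:lse}

Let $F(u)=\ln\sum_{i=1}^de^{u_i}$ on the hyperplane $\sum_iu_i=0$, and identify $u$ with the probability vector $p$ with $p_i=e^{u_i-F(u)}$. Then $\Div{u}{u'}=\sum_ip_i'\ln(p_i'/p_i)$. We show that $F$ is $(48d)^d$-doubling. Under the identification, convex combinations become normalized geometric means, and
\begin{equation}\label{eq:lse}
 J(\lambda)=-\ln\sum\nolimits_i\prod\nolimits_pp_i^{\lambda_p}.
\end{equation}

For two points with equal weights, \eqref{eq:lse} is $-\ln(1-H^2/2)\ge H^2/2$. So every $p\in\Gamma_r(x)$ satisfies $|\sqrt{p_i}-\sqrt{x_i}|\le3\sqrt{2r}$ for all $i$. The same bounds hold for a geometric mean $g$ of such points, which gives $\|\sqrt g-\sqrt x\|\le3\sqrt{2dr}$. Normalizing $\sqrt g$ at most doubles this distance, since $\sqrt x$ is a unit vector. The square roots of all points in the convex hull thus lie in a cube of side $\min\{1,12\sqrt{2dr}\}$. Cover this cube with at most $(48d)^d$ cubes of side $\theta$ in the closed orthant, where $\theta^2=\min\{r,2\}/(8d)$.

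It remains to show that the points whose square roots lie in one small cube form a set of radius at most $r/2$. For numbers in $[a^2,(a+\theta)^2]$, any weighted arithmetic mean exceeds the corresponding geometric mean by at most $2\theta^2$. This is clear for $a=0$. For $a>0$, the geometric mean is at least the arithmetic mean of the values $a^2+a^2\ln(y/a^2)$, where $y$ runs over the given numbers. For $y=(a+t)^2$, the inequality $\ln(1+\xi)\ge\xi-\xi^2/2$ gives $y-a^2-a^2\ln(y/a^2)\le2t^2$, as required. The arithmetic means of the $d$ coordinates add up to $1$, so the sum in \eqref{eq:lse} is at least $1-2d\theta^2\ge\frac12$. Hence $J(\lambda)\le4d\theta^2\le r/2$. \qed

\end{document}
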